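\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\hat{\widehat}
\def\tilde{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\K}{\mathcal K}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G_n}

\begin{document}

\title{\textbf{Exact Rates and Limit Laws of the Maximum Smoothed Partial Likelihood Estimator in the Change-Plane Cox Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The change-plane Cox model is often fitted by smoothing the subgroup indicator with a bandwidth $h_n$. The resulting estimator of the classification parameter is known to have error $O_p(h_n)$ when $(\log n)/n\ll h_n\ll n^{-1/2}$, but no limit law has been available. This study treats every sequence $h_n\to0$. Under weaker assumptions, the error is $O_p(h_n+n^{-1})$, and neither term can be improved. The regression estimator has the oracle normal limit whenever $n^{1/2}h_n\to0$, and this condition is sharp. We then derive the joint limit laws. They are Gaussian around an explicit bias if $nh_n\to\infty$, and are given by maximizers of Poisson fields if $nh_n$ has a finite limit. Smoothing affects the limit even when $nh_n\to0$. Finally, we find the local asymptotic minimax constant for the classification parameter, an estimator that attains it, and asymptotically exact confidence intervals.
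\end{abstract}

\section{Introduction}

Change-plane models describe a population that a hyperplane in the covariate space divides into two groups with different regression coefficients. For survival data, the standard version specifies the hazard of a survival time $T^\circ$, given covariates $W=(Z,U,V,X)\in\R^{p_1}\times\R^{p_2}\times\R\times\R^q$, as
\begin{equation}\label{model}
\lambda(t\mid W)=\lambda(t)e^{\eta(W,\theta)},\qquad \eta(W,\theta):=Z'\beta+U'\gamma1\{V+X'\psi\ge0\}.
\end{equation}
Here $\xi=(\beta,\gamma)$ is the regression parameter, $\psi$ is the classification parameter, $\theta=(\xi,\psi)$, and the baseline hazard is unknown.

\cite{pons} analyzes the case of one classification covariate, and \cite{wei} prove consistency in the general case. \cite{deng} obtain the rate $n^{-1}$ and a compound Poisson limit process for the unsmoothed partial likelihood, and suggest an $m$-out-of-$n$ bootstrap. The maximizer of that process is not unique, as \cite{kang} point out. The closest work to ours is \cite{takeishi}. Following \cite{horowitz}, Takeishi smooths the indicator with a bandwidth $h_n$ and defines the maximum smoothed partial likelihood estimator (MSPLE). The main results, Propositions 3 and 6 there, state that $\hat\psi_n-\psi_0=O_p(h_n)$ and that $\hat\xi_n$ is asymptotically normal, provided that $(\log n)/(nh_n)\to0$ and $n^{1/2}h_n\to0$. They leave open whether the MSPLE can reach the rate $n^{-1}$, whether the order $h_n$ is exact, and what the limit law of $\hat\psi_n$ is.

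Related results exist for other models. \cite{seo} and \cite{mukherjee} prove normality at the rate $(n/h_n)^{1/2}$ for smoothed least squares. The latter reach down to $nh_n\to\infty$; their criterion is linear in the smoothed indicator and their limit has no bias. For a Bayesian Gaussian mixture version of change-plane regression, \cite{ohnishi} find a Gaussian posterior around a centre shifted by $O(h_n)$, when $nh_n/(\log n)^6\to\infty$. \cite{yufan} and \cite{kang} treat unsmoothed least squares. \cite{amiri21,amiri26} study a Poisson process whose true intensity changes over a short interval. They find a Gaussian regime and a pure change-point regime, separated at interval length $n^{-1}$. These works do not cover a smoothed change-plane estimator with $nh_n$ bounded.

This study makes three contributions. First, for every $h_n\to0$ we prove
\[
\hat\psi_n-\psi_0=O_p(h_n+n^{-1}),\qquad \hat\xi_n-\xi_0=O_p(h_n+n^{-1/2}),
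\]
and we obtain the normal limit of $\hat\xi_n$ with no lower bound on $h_n$ (Proposition \ref{rate}). The assumptions are implied by those of \cite{takeishi}, and the kernel need not be differentiable.

Second, we find the limit law in each bandwidth regime, under further conditions stated in Section 4. If $nh_n\to\infty$, then $\hat\psi_n$ has an explicit bias of order $h_n$ and Gaussian fluctuations of the smaller order $(h_n/n)^{1/2}$ (Proposition \ref{gauss}). If $nh_n\to c>0$, then $n(\hat\psi_n-\psi_0)$ converges to the unique maximizer of a Poisson shot-noise field (Proposition \ref{poisson}). If $nh_n\to0$, the limit field is in general \emph{not} that of the unsmoothed likelihood (Proposition \ref{sub}). The reason is that the fitted plane can gain likelihood by passing through observations and assigning them partly to each group.

Third, we determine the best accuracy that any estimator of $\psi$ can achieve, including the constant. A posterior mean based on the partial likelihood attains it, and posterior quantiles give asymptotically exact confidence intervals (Proposition \ref{efficient}). The method here is the classical one of \cite{pitman} and \cite{ih}, developed for discontinuous regression models by \cite{ch} and \cite{yu12,yu15}. Our contribution is to carry it out for a hyperplane in the Cox model, with the baseline hazard unknown.

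Section 2 defines the estimator. Section 3 gives the assumptions and the rates, Section 4 the limit laws, and Section 5 the efficiency theory. Section 6 shows by an example that the bandwidth terms are sharp, and Section 7 concludes. Appendix A.1 proves the propositions, using lemmas collected in Appendix A.2.

\section{Model and Estimator}

Let (\ref{model}) hold with $\theta=\theta_0$ and $\lambda=\lambda_0$, and put $\Lambda_0(t):=\int_0^t\lambda_0$. For a censoring time $C$, let $T:=\min(T^\circ,C)$, $\delta:=1\{T^\circ\le C\}$ and $Y(t):=1\{T\ge t\}$. We observe $n$ independent copies of $(T,\delta,W)$, with law $P$ and empirical law $P_n$. We write $Q[f]$ or $Qf$ for $\int f\,dQ$, and $\G:=n^{1/2}(P_n-P)$.

A \emph{membership} is a function $k=k(W)$ with values in $[0,1]$. Put $\phi_k:=(Z',kU')'$. For $Q\in\{P_n,P\}$, define
\[
l_Q(\xi,k):=Q\big[\delta\{\phi_k'\xi-\log\mathsf S_Q(T)\}\big],\qquad \mathsf S_Q(t):=Q[Y(t)e^{\phi_k'\xi}].
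\]
For a kernel $\K$, let $k_{\psi,h}:=\K((V+X'\psi)/h)$ if $h>0$, and $k_{\psi,0}:=1\{V+X'\psi\ge0\}$. The MSPLE $\hat\theta_n=(\hat\xi_n,\hat\psi_n)$ is any measurable maximizer of $l_{P_n}(\xi,k_{\psi,h_n})$ over the parameter space $\Theta$. Its population counterpart $\theta_h=(\xi_h,\psi_h)$ is any maximizer of $l_P(\xi,k_{\psi,h})$.

We use the following notation throughout:
\begin{gather*}
S:=V+X'\psi_0,\quad J:=1\{S\ge0\},\quad G:=U'\gamma_0,\quad A:=\Lambda_0(T)e^{Z'\beta_0},\quad O:=(T,\delta,Z,U,X),\\
\ell(k):=\delta Gk-Ae^{Gk},\qquad \dot\ell(k):=G(\delta-Ae^{Gk}),\qquad \rho(y):=e^y-1-y .
\end{gather*}
Up to a term free of $k$, $\ell(k)$ is the log likelihood of one subject who is given membership $k$. With $\eta_0:=\eta(W,\theta_0)$ and $\bar\phi_0(t):=P[Y(t)\phi_Je^{\eta_0}]/P[Y(t)e^{\eta_0}]$, the information for $\xi$ when $\psi_0$ is known is
\[
\mc I:=\int_0^\tau P\big[Y(t)e^{\eta_0}\{\phi_J-\bar\phi_0(t)\}^{\otimes2}\big]d\Lambda_0(t),
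\]
where $x^{\otimes2}:=xx'$ and $\tau$ is the end of follow-up. We write $y^\pm:=\max(\pm y,0)$, and $\C$ for a finite constant that may change between occurrences.

\section{Consistency and Convergence Rate of the MSPLE}

\begin{assumption}\label{a:cens}
(a) $T^\circ$ and $C$ are independent given $W$. (b) For some finite $\tau$, $C\le\tau$ and $\PP(C=\tau\mid W)>0$ a.s., and $0<\Lambda_0(\tau)<\infty$.
\end{assumption}

\begin{assumption}\label{a:par}
(a) $\Theta=\Theta^\xi\times\Theta^\psi$ is compact and convex, with $\theta_0$ in its interior. (b) $\|(Z,U,X)\|\le B$ for a constant $B$, and $\PP(V+X'\psi=0)=0$ for all $\psi\in\Theta^\psi$. (c) $\eta(W,\theta)-\eta_0$ is a.s.\ constant only if $\theta=\theta_0$.
\end{assumption}

\begin{assumption}\label{a:ker}
$\K$ is a continuous distribution function with a finite first moment, and $0\le h_n\to0$.
\end{assumption}

\begin{assumption}\label{a:dens}
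(a) For some finite measure $\mu$, $(S,O)$ has a bounded density $p(s,o)$ with respect to $ds\,\mu(do)$, and the limits $p_\pm(o):=p(0\pm,o)$ exist. (b) With $d\mu_\pm:=p_\pm d\mu$,
\[
\omega(u):=\mu_+[\delta G^2(X'u)^-]+\mu_-[\delta G^2(X'u)^+]>0\quad\text{for all }u\ne0 .
\]
\end{assumption}

Assumption \ref{a:par}(c) is identifiability. The measures $\mu_\pm$ describe the subjects just above and just below the true plane. Assumption \ref{a:dens}(b) says that every small movement of the plane misclassifies some informative subjects.

Assumptions 1--8 of \cite{takeishi} imply Assumptions \ref{a:cens}--\ref{a:dens} (Lemma \ref{l:compare}(a)). The relaxation matters. Assumption 6 of that paper requires the density of $S$ given $(T,Z,U,X)$ to be continuous at zero, although the hazard jumps there. When the covariates and the censoring time behave continuously across the plane, this is incompatible with Assumption 7(a) of that paper (Lemma \ref{l:compare}(b) and (c)). Our one-sided limits cover this case.

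\begin{proposition}\label{rate}
Under Assumptions \ref{a:cens}--\ref{a:dens}, $\mc I$ is positive definite and
\[
\hat\psi_n-\psi_0=O_p(h_n+n^{-1}),\qquad \hat\xi_n-\xi_0=O_p(h_n+n^{-1/2}).
\]
Moreover, $-\nabla_{\xi\xi'}l_{P_n}(\hat\xi_n,k_{\hat\psi_n,h_n})\to_p\mc I$. If $n^{1/2}h_n\to0$, then $n^{1/2}(\hat\xi_n-\xi_0)\to_dN(0,\mc I^{-1})$.
\end{proposition}

Every bandwidth $h_n=O(n^{-1})$ therefore gives the rate $n^{-1}$, with no logarithmic loss. The case $h_n=0$ recovers the rate of \cite{deng}. The proof compares values of the objective function and does not use the score in $\psi$, which fails to concentrate when $nh_n$ is bounded.

\section{Asymptotic Distribution of the MSPLE}

In this section $h_n>0$. Every bandwidth sequence has a subsequence along which $nh_n$ converges in $[0,\infty]$, so the cases below are exhaustive. Let $\nu$ be the measure equal to $ds\,\mu_+(do)$ on $\{s\ge0\}$ and to $ds\,\mu_-(do)$ on $\{s<0\}$.

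We begin with $nh_n\to\infty$. The population loss from placing the plane at $\psi_0+ha$ is asymptotically $hD(a)$, where
\[
D(a):=\nu\big[\delta\rho\big(G\{\K(s+X'a)-1\{s\ge0\}\}\big)\big].
\]
This function is convex and tends to infinity with $\|a\|$. Its gradient is
\begin{equation}\label{gradD}
\nabla D(a)=\mu_-\big[\delta X\rho(G\K(X'a))\big]-\mu_+\big[\delta X\rho(G\{\K(X'a)-1\})\big].
\end{equation}

\begin{assumption}\label{a:smooth}
$\K$ has a continuous derivative of bounded variation, and $H:=\nabla^2D(a_*)$ is nonsingular at a minimizer $a_*$ of $D$.
\end{assumption}

The minimizer is then unique. If $\K'>0$, as for the normal and logistic kernels, nonsingularity follows from (\ref{gradD}) and Assumption \ref{a:dens}(b). With $k_*:=\K(s+X'a_*)$, define
\begin{align*}
\Sigma&:=\nu\big[\K'(s+X'a_*)^2\,\dot\ell(k_*)^2XX'\big],\\
b_*&:=\mc I^{-1}\nu\Big[e^{Z'\beta_0}\big(e^{G1\{s\ge0\}}-e^{Gk_*}\big)\int_0^T\{\phi_{k_*}-\bar\phi_0(t)\}d\Lambda_0(t)\Big].
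\end{align*}

\begin{proposition}\label{gauss}
Let Assumptions \ref{a:cens}--\ref{a:dens} hold and $nh_n\to\infty$.

(a) The distance from $(\hat\psi_n-\psi_0)/h_n$ to $\arg\min D$ is $o_p(1)$.

(b) Under Assumption \ref{a:smooth}, $\psi_h=\psi_0+ha_*+o(h)$ and $\xi_h=\xi_0+hb_*+o(h)$ as $h\to0$, $\Sigma$ is positive definite, and
\[
\begin{pmatrix}n^{1/2}(\hat\xi_n-\xi_{h_n})\\ (n/h_n)^{1/2}(\hat\psi_n-\psi_{h_n})\end{pmatrix}
\to_dN\left(0,\begin{pmatrix}\mc I^{-1}&0\\0&H^{-1}\Sigma H^{-1}\end{pmatrix}\right).
\]

(c) If, in addition, $|p(\pm s,o)-p_\pm(o)|\le\C s$ for $s>0$ and $nh_n^3\to0$, then $\psi_{h_n}$ can be replaced by $\psi_0+h_na_*$.
\end{proposition}

Unless $\nabla D(0)=0$, the bias of $\hat\psi_n$ dominates its fluctuations throughout this regime. Undersmoothing within the regime cannot remove it.

Next let $nh_n\to c<\infty$. Let $\Pi=\{(s_j,O_j)\}_{j\ge1}$ be a Poisson process with intensity $\nu$. Write $X_j,G_j,A_j,\ell_j$ for the quantities computed from $O_j$, and $J_j:=1\{s_j\ge0\}$. For $v\in\R^q$, define
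\begin{align*}
\M_c(v)&:=\sum_j\big\{\ell_j\big(\K((s_j+X_j'v)/c)\big)-\ell_j(J_j)\big\}\qquad(c>0),\\
\M(v)&:=\sum_j\big\{\ell_j(1\{s_j+X_j'v\ge0\})-\ell_j(J_j)\big\}.
\end{align*}
The field $\M$ is the limit for the unsmoothed likelihood. Define $\M_0$ in the same way as $\M$, except that a point with $s_j+X_j'v=0$ contributes $\max_{0\le k\le1}\ell_j(k)-\ell_j(J_j)$. Put $\mc V_c:=\arg\max\M_c$ for $c\ge0$, and let $\mc N\sim N(0,\mc I^{-1})$ be independent of $\Pi$.

\begin{proposition}\label{poisson}
Let Assumptions \ref{a:cens}--\ref{a:dens} hold and $nh_n\to c\in[0,\infty)$.

(a) $\mc V_c$ is a.s.\ nonempty and compact. The samples can be defined on the same probability space as $\Pi$ so that the distance from $n(\hat\psi_n-\psi_0)$ to $\mc V_c$ is $o_p(1)$.

(b) If $c>0$ and $\K$ is strictly increasing, then $\mc V_c$ is a.s.\ a single point $v_c$, and
\[
\big(n^{1/2}(\hat\xi_n-\xi_0),\,n(\hat\psi_n-\psi_0)\big)\to_d(\mc N,v_c).
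\]
\end{proposition}

The set $\mc V_0$ need not be a point. Within it, the position of the MSPLE is decided by the tails of the kernel. Under the next assumption they select a single point.

\begin{assumption}\label{a:tail}
(a) $\Kb(y):=1-\K(y)=\K(-y)>0$ for all $y$, and $\Kb(xy)/\Kb(y)\to0$ as $y\to\infty$ for each $x>1$. (b) Under $\mu_\pm$ restricted to $\{U\ne0\}$, the law of $A(e^G-1)$ has no atoms.
\end{assumption}

Part (a) holds for the normal and logistic kernels. Some such condition is needed: if $\K$ is constant outside a bounded interval, the objective function is flat between observations. Part (b) excludes ties between different classifications. It holds, for example, if $A>0$ and $G$ has a continuous conditional law given $A$ on $\{U\ne0\}$.

\begin{proposition}\label{sub}
Let Assumptions \ref{a:cens}--\ref{a:dens} hold and $nh_n\to0$.

(a) Under Assumption \ref{a:tail}, $\mc V_0$ is a.s.\ a polytope, and
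\[
\big(n^{1/2}(\hat\xi_n-\xi_0),\,n(\hat\psi_n-\psi_0)\big)\to_d(\mc N,v_0).
\]
The point $v_0\in\mc V_0$ is computed from $\Pi$ by at most $q$ rounds of linear programming, described in the proof. It depends on neither $\K$ nor $h_n$.

(b) Suppose that $\mc O:=\{X\ne0,\ p_+p_->0,\ \max_{[0,1]}\ell>\max(\ell(0),\ell(1))\}$ has positive $\mu$-measure. Then $\max\M_0>\max\M$ with positive probability. On that event, every maximizer of $\M_0$ gives some point a membership strictly between $0$ and $1$.
\end{proposition}

The last inequality defining $\mc O$ holds exactly when $\delta=1$ and $A$ lies strictly between $1$ and $e^{-G}$. For such a subject, an intermediate hazard fits better than the hazard of either group, however small the bandwidth is.

\section{Efficient Estimation of the Classification Parameter}

We now ask how well any estimator of $\psi$ can do.

\begin{assumption}\label{a:cont}
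$p_+=p_-e^{\ell(1)-\ell(0)}$ holds $\mu$-a.e.
\end{assumption}

This says that the hazard is the only feature of the data that jumps at the plane. Assumptions \ref{a:dens}(a) and \ref{a:cont} both hold if $V$ has a bounded continuous conditional density given $(C,Z,U,X)$ (Lemma \ref{l:compare}(b)).

Let $\PP_{n,u}$ be the law of the sample when $\psi=\psi_0+u/n$, with $\xi_0$, $\lambda_0$ and the law of $(W,C)$ unchanged. Define the \emph{posterior} as the distribution on $\Theta^\psi$ with density proportional to $\exp\{nl_{P_n}(\hat\xi_n,k_{\psi,0})\}$, and let $\tilde\psi_n$ be its mean. The corresponding limit objects are
\[
\pi(v):=\frac{e^{\M(v)}}{\int e^{\M}},\qquad \tilde v:=\int v\,\pi(v)\,dv,\qquad \mc R^*:=\E\|\tilde v\|^2 .
\]

\begin{proposition}\label{efficient}
Let Assumptions \ref{a:cens}--\ref{a:dens} and \ref{a:cont} hold. Then $0<\mc R^*<\infty$, and the following hold.

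(a) Every sequence of estimators $\check\psi_n$, even one that uses $\xi_0$ and $\lambda_0$, satisfies
\[
\lim_{L\to\infty}\lim_{m\to\infty}\liminf_{n\to\infty}\sup_{\|u\|\le m}\E_{n,u}\big[\|n(\check\psi_n-\psi_0)-u\|^2\wedge L\big]\ge\mc R^* .
\]

(b) For any bounded sequence $u_n$, $n(\tilde\psi_n-\psi_0)-u_n\to_d\tilde v$ under $\PP_{n,u_n}$. Hence $\tilde\psi_n$ attains equality in (a), also with $\limsup$ in place of $\liminf$.

(c) For $x\ne0$ and $\alpha\in(0,1)$, the interval between the posterior $\alpha/2$ and $1-\alpha/2$ quantiles of $x'\psi$ covers $x'(\psi_0+u_n/n)$ with $\PP_{n,u_n}$-probability tending to $1-\alpha$.
\end{proposition}

Thus ignorance of $\xi_0$ and $\lambda_0$ costs nothing to first order. Part (a) also shows that the term $n^{-1}$ in Proposition \ref{rate} cannot be improved.

\section{An Example}

Consider the simulation design of \cite{takeishi}. There $Z=U$ is Bernoulli$(1/2)$, $V$ is normal, and $X=(1,X_2)'$ with $X_2$ uniform, all independent. Further, $C=15$, $\lambda_0=0.1$, $\beta_0=0.8$, and $\K=\Phi$ is the normal distribution function. For $\gamma_0\ne0$, Assumptions \ref{a:cens}--\ref{a:smooth} and \ref{a:cont} hold, as does the condition of Proposition \ref{sub}(b).

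The failure probabilities for $Z=1$ on the two sides of the plane are $\alpha_-=1-\exp(-1.5e^{0.8})$ and $\alpha_+=1-\exp(-1.5e^{0.8+\gamma_0})$. By (\ref{gradD}), $a_*=(\Phi^{-1}(k),0)'$, where $k\in(0,1)$ is the unique root of
\[
\alpha_-\rho(\gamma_0k)=\alpha_+\rho(\gamma_0(k-1)).
\]
For $\gamma_0=1$ and $k=1/2$, the left side exceeds $0.14$ and the right side is below $0.11$. Hence $a_*\ne0$, and the term $h_n$ in the rate of $\hat\psi_n$ is exact.

As $\gamma_0\to0$, the root tends to $1/2$ and $\mu_\pm$ tend to a common limit. The second coordinate of $\mc Ib_*/\gamma_0$ therefore tends to $\int(1\{s\ge0\}-\Phi(s))(x_1\Phi(s)-x_2)ds$ for some $x_1>0$ and $x_2\in\R$. By symmetry, this equals
\[
x_1\int(1\{s\ge0\}-\Phi(s))(\Phi(s)-1/2)\,ds>0 .
\]
Thus $b_*\ne0$ for all small $\gamma_0\ne0$. For these values, $n^{1/2}(\hat\xi_n-\xi_0)\to_dN(0,\mc I^{-1})$ if and only if $n^{1/2}h_n\to0$.

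\section{Conclusion}

This study determines the convergence rate of the MSPLE for every vanishing bandwidth and gives its limit law in each of the three regimes. It also gives the efficiency bound for the classification parameter. The results suggest using a bandwidth of order $n^{-1}$, Wald intervals for $\xi$, and the posterior of Section 5 for $\psi$.

Two limitations remain. When $nh_n\to0$ and Assumption \ref{a:tail} fails, as part (b) does in the design of Section 6, we locate the estimator only up to the set $\mc V_0$. Also, all results are asymptotic with $\gamma_0\ne0$ fixed, so they do not address weakly separated subgroups.

\appendix
\section{Proofs}

We use the compensator identity of the Cox model \citep{ag}: for bounded $f$,
\begin{equation}\label{comp}
P[\delta f(T,W)]=\int_0^\tau P[Y(t)e^{\eta_0}f(t,W)]\,d\Lambda_0(t).
\end{equation}
It gives $\E[\delta\mid W]=\E[Ae^{GJ}\mid W]$, and hence, for any membership $k$,
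\begin{equation}\label{kl}
\E[\ell(k)-\ell(J)\mid W]=-\E[\delta\mid W]\,\rho(G(k-J)).
\end{equation}
Define the following functions of $(\xi,k)$:
\begin{gather*}
\Lambda_Q(t):=Q[\delta1\{T\le t\}/\mathsf S_Q(T)],\qquad \bar\phi_Q(t):=Q[Y(t)\phi_ke^{\phi_k'\xi}]/\mathsf S_Q(t),\\
\Psi_Q(\xi,k):=\nabla_\xi l_Q(\xi,k)=Q[\delta\{\phi_k-\bar\phi_Q(T)\}].
\end{gather*}
At $(\xi_0,J)$, (\ref{comp}) gives $\Lambda_P=\Lambda_0$, $\Psi_P=0$ and $\nabla_\xi\Psi_P=-\mc I$. The usual Cox score
\[
\zeta:=\delta\{\phi_J-\bar\phi_0(T)\}-\int_0^Te^{\eta_0}\{\phi_J-\bar\phi_0(t)\}d\Lambda_0(t)
\]
is bounded and has mean zero and variance $\mc I$. We work on the event $P_nY(\tau)\ge PY(\tau)/2$, whose probability tends to one. On it, $\mathsf S_Q$ is uniformly bounded away from zero and infinity.

Put $\Delta_{u,h}:=\ell(k_{\psi_0+u,h})-\ell(J)$ and $\kappa(y):=\min\{1,\K(-y)+1-\K(y)\}$. For $\|u\|\le r$,
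\begin{equation}\label{env}
|k_{\psi_0+u,h}-J|\le F_{r,h}:=\kappa((|S|-Br)/h),\qquad PF_{r,h}^2\le PF_{r,h}\le\C(r+h),
\end{equation}
where $F_{r,0}:=1\{|S|\le Br\}$. The last bound holds because $S$ has a bounded density and $\int_0^\infty\kappa<\infty$.

\subsection{Proofs of the Propositions}

\begin{proof}[Proof of Proposition \ref{rate}]
\underline{Consistency.} Let $\E_t$ be expectation under the probability measure proportional to $Y(t)e^{\eta_0}dP$. By Assumption \ref{a:cens}, its $W$-marginal is equivalent to that of $P$. With $f:=\eta(W,\theta)-\eta_0$, (\ref{comp}) gives
\[
l_P(\xi_0,J)-l_P(\xi,k_{\psi,0})=\int_0^\tau\{\log\E_te^f-\E_tf\}\,P[Y(t)e^{\eta_0}]\,d\Lambda_0(t).
\]
This is positive for $\theta\ne\theta_0$, by Jensen's inequality and Assumption \ref{a:par}(c). Similarly, $x'\mc Ix=0$ makes $x'\phi_J$ a.s.\ constant, so $x=0$. By dominated convergence and Assumption \ref{a:par}(b), $l_P(\xi,k_{\psi,h})$ is continuous on $\Theta\times[0,1]$. Thus $\theta_h\to\theta_0$ as $h\to0$, and Lemma \ref{l:ep}(b) gives $\hat\theta_n\to_p\theta_0$.

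\underline{Rate of $\hat\psi_n$.} Write $\hat k:=k_{\hat\psi_n,h_n}$. By optimality and Lemma \ref{l:exp}(a),
\[
l_{P_n}(\hat\xi_n,\hat k)-l_{P_n}(\hat\xi_n,J)\ge l_{P_n}(\hat\xi_n,k_{\psi_0,h_n})-l_{P_n}(\hat\xi_n,J)\ge-\C P_nF_{0,h_n}.
\]
The right side is $O_p(h_n)$ by (\ref{env}). On the event of Lemma \ref{l:drift}, the left side is at most $-\ve_1M(h_n+n^{-1})$ if $\|\hat\psi_n-\psi_0\|\ge M(h_n+n^{-1})$ and $\|\hat\theta_n-\theta_0\|\le r_1$. Letting $n\to\infty$ and then $M\to\infty$ proves the rate. The same argument with $P$ gives $\psi_h-\psi_0=O(h)$.

\underline{Regression parameter.} By (\ref{env}), $P|\hat k-J|=O_p(h_n+n^{-1})$. The first-order condition and Lemmas \ref{l:ep}(c) and \ref{l:exp}(a) give
\begin{align*}
0&=\Psi_P(\hat\xi_n,\hat k)+P_n\zeta+o_p(n^{-1/2})\\
&=-(\mc I+o_p(1))(\hat\xi_n-\xi_0)+O_p(h_n+n^{-1})+P_n\zeta+o_p(n^{-1/2}).
\end{align*}
Therefore
\begin{equation}\label{xi}
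n^{1/2}(\hat\xi_n-\xi_0)=\mc I^{-1}\G\zeta+O_p(n^{1/2}h_n)+o_p(1).
\end{equation}
This proves the rate and the normal limit. Convergence of the Hessian follows from Lemmas \ref{l:ep}(b) and \ref{l:exp}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
Write $h=h_n$, $\hat a:=(\hat\psi_n-\psi_0)/h$ and $a_h:=(\psi_h-\psi_0)/h$.

\underline{Part (a).} A change of variable gives
\[
D(a)=\mu_+\Big[\delta\int_{X'a}^\infty\rho(G\{\K(y)-1\})dy\Big]+\mu_-\Big[\delta\int_{-\infty}^{X'a}\rho(G\K(y))dy\Big].
\]
This yields (\ref{gradD}). The first integrand decreases in $y$ and the second increases, so $D$ is convex. Also $D(a)\ge\omega(a)/\C-\C$, which tends to infinity with $\|a\|$.

By (\ref{kl}), the substitution $S=hs$ and dominated convergence, $h^{-1}P\Delta_{ha,h}\to-D(a)$ uniformly on bounded sets. Lemma \ref{l:exp}(c) and (\ref{local}) below then give, uniformly on bounded sets,
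\[
h^{-1}\{l_{P_n}(\hat\xi_n,k_{\psi_0+ha,h})-l_{P_n}(\hat\xi_n,J)\}=-D(a)+O_p((nh)^{-1/2})+o_p(1).
\]
Since $\hat a=O_p(1)$ maximizes the left side, (a) follows. The same argument applies to $a_h$.

\underline{Part (b), bias.} We now have $\hat a\to_pa_*$ and $a_h\to a_*$. For $k=k_{\psi_h,h}$, (\ref{comp}) and the definition of $\bar\phi_P$ give
\[
\Psi_P(\xi_0,k)=\int_0^\tau P\big[Y(t)\{\phi_k-\bar\phi_P(t)\}(e^{\eta_0}-e^{\phi_k'\xi_0})\big]d\Lambda_0(t).
\]
After substituting $S=hs$, dominated convergence shows that this is $h\mc Ib_*+o(h)$. Since $0=\Psi_P(\xi_h,k)=\Psi_P(\xi_0,k)-(\mc I+o(1))(\xi_h-\xi_0)$, the expansion of $\xi_h$ follows.

\underline{Part (b), random part of the score.} By Lemma \ref{l:exp}(a), the score in $\psi$ at $\psi_0+ha$ is
\[
\Xi_Q(\xi,a):=Q[h^{-1}\K'(S/h+X'a)g_Q],\qquad g_Q:=XU'\gamma\{\delta-e^{\phi_k'\xi}\Lambda_Q(T)\},
\]
where $k=k_{\psi_0+ha,h}$. Put $g_*:=X\dot\ell(\K(S/h+X'a_*))$ and $\chi_n:=h^{-1/2}\K'(S/h+X'a_*)g_*$. We claim that
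\begin{equation}\label{psiscore}
(nh)^{1/2}(\Xi_{P_n}-\Xi_P)(\hat\xi_n,\hat a)=\G\chi_n+o_p(1).
\end{equation}
Write $\K'=K_1-K_2$ with $K_i$ bounded, continuous and nondecreasing, and let $\sigma$ be the finite measure $dK_1+dK_2+d\K$. Fix $m>B\|a_*\|$. The function $\sup_{|y|\le m}\K'(s+y)\le\K'(s)+\sigma([s-m,s+m])$ is bounded and integrable in $s$. By Lemma \ref{l:ep}(b), replacing $g_{P_n}$ by $g_P$ therefore changes the left side of (\ref{psiscore}) by $O_p(h^{1/2})$.

Choose $r_n\to0$ so that $\|\hat\xi_n-\xi_0\|+\|\hat a-a_*\|\le r_n$ with probability tending to one. After the replacement, the left side of (\ref{psiscore}) minus $\G\chi_n$ is $h^{-1/2}\G$ applied to
\[
\{\K'(S/h+X'a)-\K'(S/h+X'a_*)\}g_P+\K'(S/h+X'a_*)(g_P-g_*),
\]
at a point $(\xi,a)$ of this neighbourhood. The functions $K_i(S/h+X'a)-K_i(S/h+X'a_*)$ form a VC-subgraph class of fixed index. By uniform continuity, it has an envelope $\min\{o(1),K_i(S/h+m)-K_i(S/h-m)\}$, whose second moment is $o(h)$. In the second term, $\|g_P-g_*\|_\infty\le\C(r_n+h)$ and $P[\K'(S/h+X'a_*)^2]=O(h)$. The two bounds of Lemma \ref{l:ep}(a) now prove (\ref{psiscore}).

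\underline{Part (b), deterministic part of the score.} Let $\Lambda^h$ be $\Lambda_P$ at $(\xi_h,k_{\psi_h,h})$, and set
\[
\Gamma_h(y):=\K'(y)XU'\gamma_h\{\delta-e^{Z'\beta_h+U'\gamma_h\K(y)}\Lambda^h(T)\},\qquad \Gamma_0(y):=\K'(y)X\dot\ell(\K(y)).
\]
Integrating in $s$, and using (\ref{kl}) in the limit $S\to0\pm$, gives $\nu[\Gamma_0(s+X'a)]=-\nabla D(a)$.

Let $a\to a_*$ and $\ve:=\|a-a_h\|$. We have $P|k_{\psi_0+ha,h}-k_{\psi_h,h}|\le\C h\ve$ and $\Xi_P(\xi_h,a_h)=0$. Thus Lemma \ref{l:exp}(a) gives
\[
\Xi_P(\xi,a)=\iint\{\Gamma_h(s+X'a)-\Gamma_h(s+X'a_h)\}\,p(hs,o)\,ds\,\mu(do)+O(\|\xi-\xi_h\|+h\ve).
\]
The increment of $\Gamma_0$ over an interval is at most $\C$ times its $\sigma$-measure. The increment of $\Gamma_h-\Gamma_0$ is at most $o(1)$ times its $\sigma$-measure. For given $y$ and $o$, the set of $s$ for which $y$ lies between $s+X'a$ and $s+X'a_h$ has length at most $B\ve$. By Fubini's theorem, replacing $\Gamma_h$ by $\Gamma_0$ and $p(hs,o)$ by $p_{\mathrm{sign}(s)}(o)$ changes the double integral by at most
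\[
\C\ve\iint\Big\{o(1)+\operatorname*{ess\,sup}_{|s|\le|y|+m}|p(hs,o)-p_{\mathrm{sign}(s)}(o)|\Big\}\sigma(dy)\mu(do).
\]
This is $o(\ve)$ by dominated convergence. Since $D$ is twice continuously differentiable,
\begin{equation}\label{lin}
\Xi_P(\xi,a)=-H(a-a_h)+o(\|a-a_h\|)+O(\|\xi-\xi_h\|).
\end{equation}

\underline{Part (b), conclusion.} Put $x_n:=n^{1/2}(\hat\xi_n-\xi_h)$ and $y_n:=(nh)^{1/2}(\hat a-a_h)$. By Lemma \ref{l:exp}(a), $\Psi_P(\hat\xi_n,\hat k)=-(\mc I+o_p(1))(\hat\xi_n-\xi_h)+O_p(h\|\hat a-a_h\|)$. The first-order conditions, Lemma \ref{l:ep}(c), (\ref{psiscore}) and (\ref{lin}) give
\[
\mc Ix_n=\G\zeta+o_p(1+\|x_n\|+\|y_n\|),\qquad Hy_n=\G\chi_n+o_p(1+\|x_n\|+\|y_n\|).
\]
We have $P\chi_n\chi_n'\to\Sigma$, while $P\chi_n$ and $P\chi_n\zeta'$ are $O(h^{1/2})$. Also $\|\chi_n\|_\infty\le\C h^{-1/2}=o(n^{1/2})$. Lindeberg's theorem gives the stated limit.

If $u'\Sigma u=0$, Lemma \ref{l:pois}(b) gives $\delta G\K'(s+X'a_*)X'u=0$ $\nu$-a.e. Letting $s\to0\pm$ and differentiating (\ref{gradD}) gives $u'Hu=0$, so $u=0$.

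\underline{Part (c).} Both $\xi_h-\xi_0$ and $\Lambda^h-\Lambda_0$ are $O(h)$, and $\int|s|\K'(s)ds<\infty$. Hence $0=\Xi_P(\xi_h,a_h)=-\nabla D(a_h)+O(h)$. It follows that $(nh)^{1/2}(a_h-a_*)=O((nh^3)^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
Use the coupling of Lemma \ref{l:pois}(a). Put $c_n:=nh_n$ and
\[
\M^{(n)}(v):=n\{l_{P_n}(\hat\xi_n,k_{\psi_0+v/n,h_n})-l_{P_n}(\hat\xi_n,J)\}.
\]
This function is maximized by $\hat v_n:=n(\hat\psi_n-\psi_0)=O_p(1)$.

\underline{Part (a).} Fix $m$. By (\ref{env}), $nP_nF_{m/n,h_n}=O_p(1)$. Lemma \ref{l:exp}(c) therefore gives $\M^{(n)}(v)=nP_n\Delta_{v/n,h_n}+o_p(1)$ uniformly on $\|v\|\le m$. The points outside the coupling window $|s|\le m_n$ contribute, to this sum or to $\M_{c_n}$, a supremum with expectation at most $\C\int_{|s|>m_n}\kappa((|s|-Bm)/c_n)ds\to0$. Thus
\begin{equation}\label{approx}
\sup_{\|v\|\le m}|\M^{(n)}(v)-\M_{c_n}(v)|\to_p0 .
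\end{equation}

Almost surely, the following hold for all $v$:
\begin{enumerate}
\item[(i)] $\limsup\M_{c_n}(v_n)\le\M_c(v)$ whenever $v_n\to v$;
\item[(ii)] $\M_{c_n}(v_n)\to\M_c(v)$ for some sequence $v_n\to v$.
\end{enumerate}
Indeed, on $\|v\|\le m$ the summands are dominated by $\C\kappa((|s_j|-Bm)/\sup_nc_n)$, which is a.s.\ summable. This gives (i), and also (ii) when $c>0$. When $c=0$, the vectors $X_j$ with $s_j+X_j'v=0$ are linearly independent by Lemma \ref{l:pois}(c). We can thus choose $w$ so that, for all these $j$, $\K(X_j'w)$ is arbitrarily close to a maximizer of $\ell_j$. Taking $v_n=v+c_nw$ and diagonalizing gives (ii).

Every subsequence has a further subsequence along which (\ref{approx}) holds a.s.\ for all $m$. Along it, (i) and (ii) hold for $\M^{(n)}$. If the event of Lemma \ref{l:drift}, together with $\|\hat\xi_n-\xi_0\|\le r_1$, occurs infinitely often, (ii) gives $\M_c(v)\le-\ve_1\|v\|$ for $\|v\|>M$. The probability of this tends to one as $M\to\infty$. Since $\M_c$ is upper semicontinuous, $\mc V_c$ is a.s.\ nonempty and compact. By (i) and (ii), every finite limit point of $\hat v_n$ along the subsequence belongs to $\mc V_c$. Tightness of $\hat v_n$ completes the proof of (a).

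\underline{Part (b).} Fix $j$ with $\delta_jG_j\ne0$, and regard $\max\M_c$ as a function of $A_j$ alone. It is a finite supremum of affine functions, so it is differentiable outside a countable set. By Lemma \ref{l:pois}(b), $A_j$ a.s.\ avoids that set. At a point of differentiability, all maximizers $v$ give the same slope, namely
\[
e^{G_jJ_j}-\exp\{G_j\K((s_j+X_j'v)/c)\}.
\]
They therefore give the same value of $X_j'v$. By Assumption \ref{a:dens}(b), these $X_j$ a.s.\ span $\R^q$, so the maximizer is unique. Joint convergence follows from (a), (\ref{xi}) and Lemma \ref{l:pois}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
\underline{Part (a), the set $\mc V_0$.} Discard the points with $U_j=0$, whose memberships do not enter the likelihood. For the others $A_jG_j\ne0$, so $\ell_j$ is strictly concave and has a unique maximizer $k_j^\circ$ on $[0,1]$.

The field $\M_0$ uses only the memberships $0$, $k_j^\circ$ and $1$. The difference of $\ell_j$ at two distinct such values has no atoms. If $\delta_j=0$, this is Assumption \ref{a:tail}(b). If $\delta_j=1$, it follows from Lemma \ref{l:pois}(b), since the differences are nonconstant analytic functions of $A_j$; note that $\ell_j(k_j^\circ)=-1-\log A_j$ when $0<k_j^\circ<1$. Likewise, $\dot\ell_j(0)\dot\ell_j(1)\ne0$ a.s. The marks $O_j$ are independent, and there are countably many finite modifications of $(J_j)_j$. Hence, a.s., all maximizers of $\M_0$ use the same memberships $k_j^*$.

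Let $E:=\{j:0<k_j^*<1\}$ and $\mc A_0:=\{v:s_j+X_j'v=0\text{ for }j\in E\}$. For $j\notin E$, define the margin $d_j(v):=(2k_j^*-1)(s_j+X_j'v)$. Then
\[
\mc V_0=\{v\in\mc A_0:d_j(v)\ge0\text{ for all }j\notin E\}.
\]
This is a polytope, because it is compact and the constraints are locally finite. Call $j\notin E$ \emph{repelling} if $k_j^*=k_j^\circ$, and \emph{attracting} otherwise. For repelling $j$, $(2k_j^*-1)\dot\ell_j>0$ on $[0,1]$. For attracting $j$, $(2k_j^*-1)\dot\ell_j(k_j^*)<0$, and $d_j>0$ on $\mc V_0$ because a point on the plane receives membership $k_j^\circ$.

\underline{Part (a), a condition on limit points.} Take a subsequence as in the previous proof. Thin it further so that, almost surely, the bound of Lemma \ref{l:exp}(b) at $\hat\xi_n$ tends to zero uniformly over memberships with $|k-J|\le F_{m/n,h_n}$, for each $m$, and
\[
\sum_i(1+|nS_i|)^{-2}\to\sum_j(1+|s_j|)^{-2}<\infty .
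\]
Both statements hold in probability, so this is possible. Let $v\in\mc V_0$ be a limit point of $\hat v_n$.

Let $\mc A\subset\mc A_0$ be an affine subspace containing $v$, and let $\mc J$ be the set of $j\notin E$ for which $d_j$ is nonconstant on $\mc A$. Let $d^R$ and $d^A$ be the minima of $d_j$ over the repelling and the attracting $j\in\mc J$, with $\min\emptyset=\infty$. We claim that
\begin{equation}\label{dom}
\min\{d^R(v),d^A(w)\}\ge\min\{d^R(w),d^A(v)\}\qquad\text{for all }w\in\mc P:=\mc A\cap\mc V_0 .
\end{equation}
Suppose not, and choose $0<y_1<y_2$ strictly between the two sides. Compare $\hat v_n\to v$ with $w_n:=\hat v_n+w-v$. Points outside $\mc J$ have exactly the same membership at both. By the mean value theorem and Lemma \ref{l:exp}(a) and (b), $\M^{(n)}(w_n)-\M^{(n)}(\hat v_n)$ is a sum over observations, in which each fixed $j\in\mc J$ contributes
\[
g_{nj}\big\{\Kb(d_j(\hat v_n)/c_n)-\Kb(d_j(w_n)/c_n)\big\},\qquad g_{nj}=(2k_j^*-1)\dot\ell_j(\tilde k_{nj})+o(1).
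\]
Here $\tilde k_{nj}$ lies between the two memberships. The weights are uniformly bounded. For each fixed $j$, they are eventually bounded away from zero, positive if $j$ is repelling and negative if $j$ is attracting.

Split each contribution into its two terms. One positive term is at least a positive multiple of $\Kb(y_1/c_n)$. Within any fixed window $|s|\le m$, the negative terms total $O(\Kb(y_2/c_n))$. Since $\Kb(2y)\le\Kb(y)/4$ for large $y$, we have $\Kb(z/c_n)\le4(y_2/z)^2\Kb(y_2/c_n)$ for $z\ge y_2$ and large $n$. For large $m$, the observations outside the window thus contribute at most a constant times $\Kb(y_2/c_n)\sum_i(1+|nS_i|)^{-2}$ in absolute value. As $\Kb(y_2/c_n)/\Kb(y_1/c_n)\to0$, the whole sum is eventually positive. This contradicts the optimality of $\hat v_n$ and proves (\ref{dom}).

\underline{Part (a), construction of $v_0$.} Starting from $\mc A_0$, we construct decreasing affine subspaces that depend only on $\Pi$, meet $\mc V_0$, and contain every such limit point $v$. Let $\F$ be the field of Lemma \ref{l:pois}(c). Each subspace will have the form $\mc A=\{w:X_j'w=y_j,\ j\in E'\}$, with $E'$ finite and each $y_j$ in the $\F$-span of $\{s_i:i\in E'\}$.

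Such an $\mc A$ contains a point with coordinates in that span, and $E'\cap\mc J=\emptyset$. Evaluating at that point and using Lemma \ref{l:pois}(c) shows that
\begin{equation}\label{generic}
\text{no nontrivial $\F$-linear combination of $\{d_j:j\in\mc J\}$ vanishes on $\mc A$.}
\end{equation}
Suppose $\dim\mc A\ge1$. A segment in $\mc A$ can leave the compact set $\mc P$ only through a repelling constraint, so $\mc P=\{w\in\mc A:d^R(w)\ge0\}$. In the linear programs below, the dual multipliers $\lambda_j\ge0$ are indexed by finitely many repelling $j\in\mc J$. They solve linear equations with coefficients in $\F$, so we take them to be basic solutions, which lie in $\F$.

\emph{Case 1: $d^A>d^R$ on $\mc P$.} Then (\ref{dom}) shows that $v$ maximizes $d^R$ on $\mc P$, and hence on $\mc A$. Let $t$ be the maximum. By duality, $\sum\lambda_jd_j\equiv t$ on $\mc A$, with $\sum\lambda_j=1$. Thus $d_j(v)=t$ for all $j\in E'':=\{j:\lambda_j>0\}$.

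\emph{Case 2: $d^A\le d^R$ somewhere on $\mc P$.} For attracting $i\in\mc J$, let $\mc P_i:=\{w\in\mc P:d_i(w)\le d^R(w)\}$. Finitely many of these sets are nonempty, and we consider only those. Each is compact and convex. Each lies in the interior of $\mc P$ relative to $\mc A$, since $d_i>0$ on $\mc P$. By duality, the maximum of $d^R-d_i$ on $\mc P_i$ is the constant value on $\mc A$ of some $\sum\lambda_j(d_j-d_i)$ with $\sum\lambda_j=1$. It is nonzero by (\ref{generic}). Hence the points $w$ with $d_i(w)<d^R(w)$ are dense in $\mc P_i$.

For such $w$, (\ref{dom}) gives $d^A(v)\le\min\{d^R(v),d_i(w)\}$. Put $t_i:=\min_{\mc P_i}d_i$ and $t:=\min_it_i$. It follows that $v\in\mc P_i$ and $d_i(v)=t_i=t$ for some $i$. For each $i$, duality gives new multipliers with
\[
d_i-\sum_j\lambda_j(d_j-d_i)\equiv t_i\quad\text{on }\mc A .
\]
By (\ref{generic}), the $t_i$ are distinct, so the minimizing $i$ is determined by $\Pi$. For this $i$, the last identity gives $d_j(v)=t$ for all $j\in E'':=\{i\}\cup\{j:\lambda_j>0\}$.

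In both cases, $t$ belongs to the $\F$-span of $\{s_j:j\in E'\cup E''\}$. Replace $\mc A$ by $\{w\in\mc A:d_j(w)=t,\ j\in E''\}$. This subspace has the required form and a smaller dimension. It contains $v$, and it meets $\mc V_0$ at a solution of the linear program. Choosing the first basic solution in a fixed enumeration makes each step measurable. After at most $q$ steps, one point $v_0$ remains.

All finite limit points of $\hat v_n$ along the subsequence therefore equal $v_0$. Tightness gives $\hat v_n\to_pv_0$. Joint convergence follows from (\ref{xi}) and Lemma \ref{l:pois}(a).

\underline{Part (b).} Since $\M\le\M_0$ and $\M$ takes finitely many values on bounded sets, $\M$ attains its maximum. By Lemma \ref{l:pois}(c), any assignment to $0$ or $1$ of the points with $s_j+X_j'v=0$ is realized on an open set near $v$. Thus $\arg\max\M$ has interior points, and $\M_0(v)>\max\M$ forces a fractional membership at $v$.

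Given $\Pi$, the pairs $(s,o)$ with $o\in\mc O$ and $s+X'v=0$ for some $v\in\arg\max\M$ therefore have positive $\nu$-measure. Add such a pair to $\Pi$. The new maximum of $\M_0$ is at least the old $\max\M$ plus $\max_{[0,1]}\ell-\ell(J)$. The new maximum of $\M$ is at most the old one plus $\max(\ell(0),\ell(1))-\ell(J)$. So the enlarged configuration lies in $\mc E:=\{\max\M_0>\max\M\}$. The Mecke formula \citep[Theorem 4.1]{lp} gives
\[
\E\sum_j1\{\Pi\in\mc E\}=\int\PP\big(\Pi\cup\{(s,o)\}\in\mc E\big)\,\nu(ds,do)>0 .
\]
Hence $\PP(\Pi\in\mc E)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{efficient}]
Put $\LL:=e^{\M}$ and use the coupling of Lemma \ref{l:pois}(a).

\underline{Convergence.} Let $\pi_n$ be the posterior density of $n(\psi-\psi_0)$. It is proportional to the exponential of $n\{l_{P_n}(\hat\xi_n,k_{\psi_0+v/n,0})-l_{P_n}(\hat\xi_n,J)\}$. As in (\ref{approx}), this exponent converges in probability to $\M(v)$, uniformly on bounded sets. On the event of Lemma \ref{l:drift} with bandwidth zero, it is at most $-\ve_1\|v\|$ for $M\le\|v\|\le nr_1$. By the consistency argument, it is at most $-n/\C$ for $\|v\|>nr_1$, with probability tending to one. Since $\Theta^\psi$ is bounded, we conclude that $\int(1+\|v\|)\LL(v)dv<\infty$ a.s.\ and
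\begin{equation}\label{post}
\int(1+\|v\|)\,|\pi_n(v)-\pi(v)|\,dv\to_p0 .
\end{equation}
The full likelihood ratio is exactly $\LL_n(u):=d\PP_{n,u}/d\PP_{n,0}=\exp(nP_n\Delta_{u/n,0})$. For each $m$, it equals $\LL(u)$ for all $\|u\|\le m$, with probability tending to one.

\underline{Invariance.} On $\{S<0\}$, $e^{\ell(1)-\ell(0)}$ is a conditional likelihood ratio, so its mean given $W$ is one. By Assumption \ref{a:cont}, $\mu_+$ and $\mu_-$ thus have the same $X$-marginal. Let $\nu_u$ have density $p_+$ on $\{s+X'u\ge0\}$ and $p_-$ elsewhere. It agrees with $\nu$ outside a bounded window and has the same mass inside. Hence $\LL(u)$ is the likelihood ratio of the Poisson laws with intensities $\nu_u$ and $\nu$.

The map $(s,o)\mapsto(s+X'u,o)$ sends $\nu_u$ to $\nu$, and the field of the shifted configuration is $\M(u+\cdot)-\M(u)$. With $\pi^u:=\pi(u+\cdot)$, every measurable $f\ge0$ therefore satisfies
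\begin{equation}\label{shift}
\E[\LL(u)f(\pi^u)]=\E f(\pi).
\end{equation}
As $\pi(u)=\LL(u)\pi^u(-u)$, this gives $\E[\pi(u)f(\pi^u)]=\E[\pi(-u)f(\pi)]$. Integrating in $u$,
\begin{equation}\label{pivot}
\E\int f(\pi^u)\pi(u)\,du=\E f(\pi).
\end{equation}
Taking $f(\pi)=\|\int v\pi(v)dv\|^2$ gives $\mc R^*=\E\int\|v-\tilde v\|^2\pi(v)dv>0$. Taking $f(\pi)=1\{\int_{x'v\le0}\pi\le t\}$ shows that $\int_{x'v\le0}\pi$ is uniform on $(0,1)$.

\underline{Parts (b) and (c).} We may assume $u_n\to u$. Then $\LL_n(u_n)\to_p\LL(u)$. Both sides have mean one, so the convergence holds in $L_1$. For bounded continuous $f$, (\ref{post}) and (\ref{shift}) give
\[
\E_{n,u_n}f\big(n(\tilde\psi_n-\psi_0)-u_n\big)\to\E[\LL(u)f(\tilde v-u)]=\E f(\tilde v).
\]
This proves (b). In the same way, $\int_{x'v\le x'u_n}\pi_n$ converges under $\PP_{n,u_n}$ to the uniform law, which proves (c).

\underline{Part (a).} For a density $g$, let $R_L(g):=\inf_w\int(\|w-v\|^2\wedge L)g(v)dv$. This functional is shift invariant and $L_1$-continuous. Let $\mc D_m$ be the ball of radius $m$, and write $\pi|\mc D$ for $\pi$ conditioned on $\mc D$. Bound the supremum over $\mc D_m$ below by the average, and use $\LL_n=\LL$ on $\mc D_m$. The $\liminf$ in (a) is then at least
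\[
\frac1{|\mc D_m|}\int_{\mc D_m}\E[\LL(u)R_L(\pi|\mc D_m)]\,du=\frac1{|\mc D_m|}\int_{\mc D_m}\E R_L\big(\pi|(\mc D_m-u)\big)\,du,
\]
where the equality is (\ref{shift}). Outside a vanishing fraction of $u\in\mc D_m$, the set $\mc D_m-u$ contains $\mc D_{\sqrt m}$. The right side thus tends to $\E R_L(\pi)$. As $L\to\infty$, the minimizers $w$ stay bounded, so Fatou's lemma gives $R_L(\pi)\uparrow\int\|v-\tilde v\|^2\pi(v)dv$. This proves (a).

\underline{Finiteness.} By Assumptions \ref{a:dens}(b) and \ref{a:cont} and Lemma \ref{l:pois}(b),
\[
\E\LL(v)^{1/2}=\exp\big\{-\tfrac12\mu[(p_+^{1/2}-p_-^{1/2})^2|X'v|]\big\}\le e^{-\|v\|/\C}.
\]
On the unit cube centred at $v$, $\LL\le\LL(v)e^{\C N_v}$, where $N_v$ counts the points with $|s_j+X_j'v|\le Bq^{1/2}$. This count is Poisson with bounded mean. The Cauchy--Schwarz inequality and summation over cubes give $\E(\int_{\|v\|>m}\LL)^{1/4}\le\C e^{-m/\C}$. Moreover, $\LL=1$ on the ball of radius $m^{-3}$, except with probability $O(m^{-3})$. Therefore
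\[
\E\int_{\|v\|>m}\pi\le\C m^{-3}+\C m^{3q/4}e^{-m/\C},
\]
and $\mc R^*\le\E\int\|v\|^2\pi(v)dv<\infty$.
\end{proof}

\subsection{Auxiliary Results}

Lemmas \ref{l:exp}--\ref{l:pois} assume Assumptions \ref{a:cens}--\ref{a:dens}.

\begin{lemma}\label{l:exp}
Let $Q\in\{P_n,P\}$, and let $\ve_Q:=\sup_{t\le\tau}|\Lambda_Q(t)-\Lambda_0(t)|$, evaluated at $(\xi_0,J)$.

(a) The derivative of $l_Q(\xi,\cdot)$ at $k$ in direction $f$ is $Q[fU'\gamma\{\delta-e^{\phi_k'\xi}\Lambda_Q(T)\}]$. Between $(\xi,k)$ and $(\tilde\xi,\tilde k)$, each of $l_Q$, $\Lambda_Q$, $\bar\phi_Q$, $\Psi_Q$ and $\nabla_\xi\Psi_Q$ changes by at most $\C(\|\xi-\tilde\xi\|+Q|k-\tilde k|)$, uniformly in $t$.

(b) $|U'\gamma\{\delta-e^{\phi_k'\xi}\Lambda_Q(T)\}-\dot\ell(k)|\le\C(\|\xi-\xi_0\|+Q|k-J|+\ve_Q)$.

(c) $|l_Q(\xi,k)-l_Q(\xi,J)-Q[\ell(k)-\ell(J)]|\le\C(\|\xi-\xi_0\|+Q|k-J|+\ve_Q)\,Q|k-J|$.
\end{lemma}

\begin{proof}
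Differentiate $l_Q$ and exchange the two $Q$-integrals to obtain the derivative. The integrands of $\mathsf S_Q$ and of its first two $\xi$-derivatives are bounded and Lipschitz in $(\xi,k)$, and $\mathsf S_Q$ is bounded below. This proves (a), and (b) follows. Integrating (b) along $J+t(k-J)$, $0\le t\le1$, gives (c).
\end{proof}

We use standard facts from \cite{vw}. Their Theorem 2.14.1 states that a class $\mc F$ with envelope $F$ satisfies
\begin{equation}\label{maximal}
\E\sup_{f\in\mc F}|\G f|\le\C\|F\|_{P,2}\sup_Q\int_0^1\{1+\log N(\ve\|F\|_{Q,2},\mc F,L_2(Q))\}^{1/2}d\ve ,
\end{equation}
where $N$ is the covering number and $Q$ ranges over finitely supported probability measures. For a VC-subgraph class, the integral is bounded in terms of the index (their Theorem 2.6.7).

Call a uniformly bounded class \emph{regular} if $\int_0^1\sup_Q\{\log N(\ve,\cdot,L_2(Q))\}^{1/2}d\ve<\infty$. Bounded VC-subgraph classes are regular, and so are classes of functions of $T$ with uniformly bounded supremum and variation (their Theorem 2.7.5). Regularity is preserved by sums, products and Lipschitz maps. Regular classes are Donsker (their Theorem 2.5.2), under measurability conditions that hold for the classes below.

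\begin{lemma}\label{l:ep}
(a) Let $\mc B$ be regular and let $\mc F$ be VC-subgraph with envelope $F$. Then $\E\sup_{f\in\mc F,g\in\mc B}|\G fg|\le\C\|F\|_{P,2}$, where $\C$ depends only on $\mc B$ and the index. Also, $\E\sup_{g\in\mc B,\|g\|_\infty\le r}|\G Fg|\le o(1)\|F\|_{P,2}$ as $r\to0$, uniformly in $n$ and $F$.

(b) At $(\xi,k_{\psi,h})$, the $P_n$- and $P$-versions of $l_Q$, $\mathsf S_Q$, $\Lambda_Q$, $\bar\phi_Q$ and $\nabla_\xi\Psi_Q$ differ by $O_p(n^{-1/2})$, uniformly in $\theta\in\Theta$, $h\ge0$ and $t\le\tau$. In particular, $\ve_{P_n}=O_p(n^{-1/2})$, while $\ve_P=0$.

(c) If $\bar\theta_n\to_p\theta_0$, then $n^{1/2}(\Psi_{P_n}-\Psi_P)(\bar\xi_n,k_{\bar\psi_n,h_n})=\G\zeta+o_p(1)$.
\end{lemma}

\begin{proof}
(a) Cover $\mc F$ in $L_2(Q)$ and $\mc B$ in $L_2(F^2Q/QF^2)$, and apply (\ref{maximal}). For the second bound, the envelope $rF$ gives the factor $\int_0^r\sup_Q\{1+\log N(\ve/2,\mc B,L_2(Q))\}^{1/2}d\ve$, which tends to zero.

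(b) Since $\K$ is monotone, $\{k_{\psi,h}\}$ is VC-subgraph. Thus the integrands of $\mathsf S_Q$ and of its $\xi$-derivatives form regular classes, and these risk-set averages converge uniformly at rate $n^{-1/2}$. Replace them by their $P$-versions, which have uniformly bounded variation in $t$. The remaining integrands again form regular classes.

(c) By (\ref{comp}), the left side equals
\[
\G[\delta\{\phi_k-\bar\phi_{P_n}(T)\}]-\int_0^\tau\G\big[Y(t)e^{\phi_k'\xi}\{\phi_k-\bar\phi_P(t)\}\big]\frac{P[Y(t)e^{\eta_0}]}{\mathsf S_{P_n}(t)}\,d\Lambda_0(t),
\]
evaluated at $(\xi,k)=(\bar\xi_n,k_{\bar\psi_n,h_n})$. The functions under $\G$ lie in fixed regular classes. They converge in $L_2(P)$, in probability and uniformly in $t$, to their population versions at $(\xi_0,J)$. The ratio tends uniformly to one. Asymptotic equicontinuity gives the claim.
\end{proof}

\begin{lemma}\label{l:drift}
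There are $\ve_1,r_1>0$ such that the probability of the following event tends to one as $n\to\infty$ and then $M\to\infty$:
\[
l_{P_n}(\xi,k_{\psi_0+u,h_n})-l_{P_n}(\xi,J)\le-\ve_1\|u\|
\]
whenever $\|\xi-\xi_0\|\le r_1$ and $M(h_n+n^{-1})\le\|u\|\le r_1$. For large $M$, the same inequality holds for $l_P$ on $Mh_n\le\|u\|\le r_1$.
\end{lemma}

\begin{proof}
Choose $y_0>0$ with $\K(-y_0)\le1/2\le\K(y_0)$. Then $|k_{\psi_0+u,h}-J|\ge1/2$ on
\[
\{0<S<(X'u)^--y_0h\}\cup\{0<-S<(X'u)^+-y_0h\}.
\]
Since $\rho(y)\ge y^2/\C$ on bounded sets, (\ref{kl}) and Assumption \ref{a:dens}(a) give $-P\Delta_{u,h}\ge\{\omega(u)-o(\|u\|)\}/\C-\C h$. The function $\omega$ is continuous, positively homogeneous, and positive away from zero. Hence, for some $\ve_0>0$ and all small $u$,
\[
P\Delta_{u,h}\le-\ve_0\|u\|+\C h .
\]
The functions $\Delta_{u,h}$ and $|k_{\psi_0+u,h}-J|$ are Lipschitz in $k_{\psi_0+u,h}-J$ and vanish with it. The latter functions form a VC-subgraph class, so (\ref{env}) and (\ref{maximal}) give
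\begin{equation}\label{local}
\E\sup_{\|u\|\le r}\Big\{|(P_n-P)\Delta_{u,h}|+\big|(P_n-P)|k_{\psi_0+u,h}-J|\big|\Big\}\le\C\Big(\frac{r+h}{n}\Big)^{1/2}.
\end{equation}
Apply Markov's inequality on the shells $2^jM\le\|u\|/(h_n+n^{-1})\le2^{j+1}M$, $j\ge0$. The quantity in braces is at most $\ve_0\|u\|/4$ on all of them, except with probability $\C\sum_j(2^jM)^{-1/2}\le\C M^{-1/2}$. On this event, Lemma \ref{l:exp}(c) bounds the likelihood difference by
\[
\{-3\ve_0/4+\C/M+\C(r_1+\ve_{P_n})\}\|u\| .
\]
Take $r_1$ small and $\ve_1=\ve_0/4$. For $l_P$, the random terms are absent.
\end{proof}

\begin{lemma}\label{l:pois}
(a) There are $m_n\to\infty$ and a coupling of the samples with $\Pi$ under which $\{(nS_i,O_i)\}_{i\le n}$ and $\Pi$ agree on $\{|s|\le m_n\}$ with probability tending to one. For every measurable vector-valued $f$, $\G\zeta$ and $f(\Pi)$ are asymptotically independent.

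(b) Under $\mu_\pm$ restricted to $\{\delta=1\}$, the law of $A$ given $(Z,U,X)$ is absolutely continuous.

(c) Let $\F$ be the field generated by the coordinates of all $X_j$. Almost surely, the $s_j$ are linearly independent over $\F$. Consequently, for every $v$, the vectors $X_j$ with $s_j+X_j'v=0$ are linearly independent.
\end{lemma}

\begin{proof}
(a) In a fixed window $|s|\le m$, the number of sample points is binomial, with mean tending to the $\nu$-measure of the window. Given their number, the points are independent with density proportional to $p(s/n,o)$, which converges in $L_1$. The restricted processes therefore converge in total variation. Let $m_n$ grow slowly and use a maximal coupling.

Given the points in a fixed window, the other observations are independent with law $P(\cdot\mid|S|>m/n)$. Under this law, $\zeta$ has mean $O(n^{-1})$ and variance $\mc I+o(1)$. The central limit theorem gives asymptotic independence from bounded functions of that window. Every bounded function of $\Pi$ is an $L_1$-limit of such functions.

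(b) By (\ref{comp}), $\PP(\delta=1,T\in dt\mid W)\le\C\,d\Lambda_0(t)$, and this bound passes to $\mu_\pm$. The image of $d\Lambda_0$ under $\Lambda_0$ is Lebesgue measure on $[0,\Lambda_0(\tau)]$.

(c) On each half-line, the locations are independent of the marks, and finitely many locations have a joint density. Given the marks, $\F$ is countable, and each nontrivial relation has probability zero. Finally, a linear relation among the stated $X_j$ can be taken over $\F$, and it would give one among the $s_j$.
\end{proof}

\begin{lemma}\label{l:compare}
(a) Assumptions 1--8 of \cite{takeishi} imply Assumptions \ref{a:cens}--\ref{a:dens}.

(b) Let Assumptions \ref{a:cens} and \ref{a:par} hold. If $V$ has a conditional density given $(C,Z,U,X)$ that is uniformly bounded and continuous in $v$, then Assumptions \ref{a:dens}(a) and \ref{a:cont} hold.

(c) In the setting of (b), Assumptions 6 and 7(a) of \cite{takeishi} cannot both hold.
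\end{lemma}

\begin{proof}
Put $R:=(T,Z,U,X)$. Takeishi's Assumption 6 gives a bounded conditional density $f(s\mid R)$ of $S$ that is continuous in $s$. Assumption 7(a) there says that $\E[Y(\tau)G^2XX'f(0\mid R)]$ is positive definite.

(a) Assumption \ref{a:par}(c) is shown in the proof of Proposition 1 of that paper. The rest of Assumptions \ref{a:cens}--\ref{a:ker} is immediate. The law of $(S,R)$ has density $f$ with respect to $ds\,dF_R$, where $F_R$ is the law of $R$. By (\ref{comp}), its part on $\{\delta=1\}$ has density
\[
e^{z'\beta_0+u'\gamma_01\{s\ge0\}}\,\E[Y(t)f(s\mid R)\mid z,u,x]
\]
with respect to $ds\,d\Lambda_0(t)\,dF_{Z,U,X}$. Its part on $\{\delta=0\}$ is the difference. This gives Assumption \ref{a:dens}(a), with $\mu$ the product of $F_R+d\Lambda_0\otimes F_{Z,U,X}$ and counting measure for $\delta$. It also gives $\omega(u)\ge\E[Y(\tau)G^2|X'u|f(0\mid R)]/\C>0$.

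(b) Let $P^0$ keep the law of $(W,C)$ and use the hazard $\lambda_0e^{Z'\beta_0}$. Under $P^0$, the density of $S$ given $O$ is a mixture of its densities given $(C,Z,U,X)$, so it is bounded and continuous. Since $dP/dP^0=e^{\ell(J)-\ell(0)}$, both assumptions hold with $\mu$ the $P^0$-law of $O$.

(c) Continuity of $f$ makes the $R$-marginals of $\mu_+$ and $\mu_-$ both equal to $f(0\mid R)\,dF_R$. On $\{T=\tau\}$ we have $\delta=0$ a.e., so Assumption \ref{a:cont} gives $d\mu_+/d\mu_-=\exp\{-A(e^G-1)\}$ there. This function of $R$ differs from one when $G\ne0$. Hence $\E[Y(\tau)G^2f(0\mid R)]=0$, which contradicts positive definiteness.
\end{proof}

\end{document}
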